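# Nash Equilibria on Trees Are Hard, Even with Two Actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Since graphical games were introduced in 2001, it has been open whether a Nash equilibrium of a two-action game on a bounded-degree tree can be computed in polynomial time. We prove that the problem is UEOPL-hard, already for maximum degree three. A polynomial-time algorithm would therefore solve P-matrix linear complementarity problems and simple stochastic games, and none exists under cryptographic assumptions. We also prove that on bounded-degree trees the problem becomes PPAD-complete as soon as a single player has a third action. The best previous hardness result for trees used twenty actions per player.

## 1. Introduction

In a graphical game the players are the vertices of a graph, and each payoff depends only on the actions of the player and her neighbours. Greco and Scarcello [9] showed that even simple requirements on mixed equilibria make such games NP-hard. Their aim was to understand the intrinsic difficulty of computing equilibria. We study that difficulty in the most basic case: the graph is a tree, every player has two actions, and any equilibrium is acceptable.

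### Previous results

- Kearns, Littman and Singh [12] introduced this case. For bounded degree they compute a $\delta$-Nash equilibrium in time polynomial in the input size and $1/\delta$, and an exact equilibrium in exponential time.
- Littman, Kearns and Singh [13] proposed a polynomial-time exact algorithm. Elkind, Goldberg and Goldberg [6] showed that it is incorrect and that algorithms of its type need exponential time. They gave a polynomial-time algorithm for two actions and maximum degree two.
- On graphs with cycles the problem is PPAD-complete [4], even for bounded pathwidth [6].
- Deligkas, Fearnley and Savani [5] proved PPAD-hardness for polymatrix games on trees with twenty actions per player, and on paths with four hundred.

To our knowledge, no hardness result for finding an equilibrium on a tree was known below twenty actions. In particular, the original two-action question, stated explicitly in [8], was open.

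### New results

Let TreeNash be the following problem. The input is a graphical game on a bounded-degree tree, with explicit rational payoff tables, and a number $\delta>0$ written in binary. The output is a $\delta$-Nash equilibrium. TreeNash is in PPAD [4].

**Theorem 1.** *TreeNash is UEOPL-hard for two-action games on trees of maximum degree three.*

**Theorem 2.** *TreeNash is PPAD-complete in each of the following cases.*

*(a) The maximum degree is three, a constant number of players have three actions, and all others have two.*

*(b) The degree is bounded by a constant, one player has three actions, and all others have two.*

Rounding an exact equilibrium gives an approximate one, so both lower bounds apply to exact computation.

The class UEOPL (Unique End of Potential Line) contains the P-matrix linear complementarity problem, unique sink orientations, simple stochastic games and parity games [7]. It has no polynomial-time algorithm if indistinguishability obfuscation and one-way permutations exist, because the hard instances of [2, 11] consist of a single line with a potential.

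Theorem 1 thus answers the two-action question negatively unless all of UEOPL is tractable. The degree bound is optimal by [6]. Under the same assumption, the dependence on $1/\delta$ in [12] cannot be made polylogarithmic.

We do not prove that the two-action problem is complete for a class: it lies between UEOPL and PPAD. Our games are general graphical games, so we do not improve [5] for polymatrix games.

### Method

A two-action player influences a subtree through one number and receives one number back. Section 3 shows that a subtree of polynomial size can return, with exponential accuracy, any Lipschitz function of the first number that is computed by small Boolean formulas. Section 4 puts line-following problems into a form that formulas can read. Sections 5 and 6 then need only a constant number of such subtrees.

An equilibrium on a two-action tree can be viewed as a crossing of two best-response curves. Hollender, Maystre and Risse [10] recently connected the general crossing-curves problem of [1] to UEOPL. We do not know how to make a subtree trace an arbitrary curve, and our reduction is direct.

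## 2. Preliminaries

A profile is a **$\delta$-equilibrium** if every action played with positive probability is within $\delta$ of a best response. It suffices to prove hardness for this notion. Indeed, scale the payoffs into $[0,1]$, let $d$ be the maximum degree, and take a $\gamma^2$-Nash equilibrium. Each player puts mass at most $\gamma$ on actions that are more than $\gamma$ from optimal. Moving this mass to a best response gives a $(2d+1)\gamma$-equilibrium.

**Values and forces.** Each player has a *domain*. It is an interval of length at least one if she has two actions, and a triangle in $\mathbb R^2=\mathbb C$ if she has three. Her actions are the vertices of the domain, and her *value* is the expected vertex. We use the same letter for a player and her value.

Each player $x$ also has a *force* $D_x$. This is a function of her neighbours' values that is affine in each of them separately. Her payoff for the action $p$ is $\langle p,D_x\rangle$, with $D_x$ evaluated at the neighbours' actions. By independence, her expected payoff is obtained by evaluating $D_x$ at their values. Every $\delta$-equilibrium therefore satisfies the following.

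- **(E1)** $\langle q-x,D_x\rangle\le\delta$ for every $q$ in the domain of $x$.
- **(E2)** A two-action player is at her right endpoint if $D_x>\delta$, and at her left endpoint if $D_x<-\delta$. In particular, $|D_x|\le\delta$ if $x$ is interior.

**Devices.** A *device* is a rooted tree of players, each with at most two children, in which the force of the root contains an additive parameter $z$, the *input*. The *output* is the value of the root. To attach a device to a player, we make its root her child and substitute an affine function of her value for $z$.

Statements about a device refer to all its $\delta$-equilibria for the given input. They therefore remain true when the device is part of a larger game.

**Negligible errors.** Our games do not depend on $\delta$, which is chosen last, as $2^{-\mathrm{poly}}$. We write $a\approx b$ if $|a-b|\le E\delta$, where $E$ is independent of $\delta$ and has polynomially many bits.

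## 3. What a two-action tree can compute

The first lemma is a variant of the arithmetic gadgets of [4], in which the result returns along the edge that supplied the input.

**Lemma 3 (formulas).** *Let $R_1,\dots,R_m$ be devices, let $\ell_1,\dots,\ell_m$ be affine maps, and let $X$ be a bounded set of inputs. Let $\Phi(y_1,\dots,y_m)$ be a formula over $+,-,\times$ and rational constants in which each variable occurs once. In polynomial time we can join the $R_i$ into one device, using $O(|\Phi|)$ new players, with the following property.*

*On input $z\in X$, each $R_i$ receives an input $\approx\ell_i(z)$, and the output is $\approx\Phi(y_1,\dots,y_m)$, where $y_i$ is the output of $R_i$.*

*The new players have two actions if $z$ and $\Phi$ are real, and three if they are complex.*

*Proof.* Consider a single gate $\Phi(y_1,y_2)$. Create a root $a$ with a child $b$, and attach $R_i$ to $b$ with input $\ell_i(b)$. Set
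$$D_a=z-b,\qquad D_b=a-\Phi(y_1,y_2).$$
Let the domain of $b$ contain the 1-neighbourhood of $X$. Let the domain of $a$ contain the 1-neighbourhood of all possible values of $\Phi$.

Apply (E1) to $a$, with $q$ equal to $\Phi$ plus a unit vector along $z-b$. Apply it to $b$, with $q$ equal to $z$ plus a unit vector along $a-\Phi$. This gives
$$\langle\Phi-a,z-b\rangle+|z-b|\le\delta,\qquad \langle z-b,a-\Phi\rangle+|a-\Phi|\le\delta .$$
Adding, we get $|z-b|+|a-\Phi|\le2\delta$.

For a general formula, apply this at every gate, enlarging $X$ by one at each level. The bit length of a gate's output domain is at most the sum of those of its arguments plus a constant. Each gate amplifies errors by a factor of at most the order of these domains' radii. Hence all numbers, including the error constant, have polynomially many bits. ∎

In the rest of this section every player has two actions.

### 3.1 Square waves

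Let $\omega$ be the 2-periodic function equal to 1 on $(0,1)$ and to 0 on $(1,2)$. A **$K$-wave** with constant $E$ is a device such that, for $\delta\le1/E$ and every input $z\in[-K,K]$:

- the output lies in $[-E\delta,1+E\delta]$;
- the output is within $E\delta$ of $\omega(z)$ whenever $\operatorname{dist}(z,\mathbb Z)>E\delta$.

**Lemma 4.** *A $2^n$-wave with constant $2^{\mathrm{poly}(n)}$ can be built in time $\mathrm{poly}(n)$.*

*Proof.* A single player with domain $[0,1]$ and force $z$ computes a step function. Lemma 3 applied to $\sum_{j=-8}^{8}(-1)^j\,\mathrm{step}(z-j)$ gives an 8-wave.

Now let $W$ be a $K$-wave with constant $E$, where $K\ge8$ is a power of two. We build a $K^2/2$-wave from 16 copies of $W$. Each occurrence of $W(\cdot)$ below denotes the output of a fresh copy.

*Step 1: a fast wave that works on part of the line.* Define a device $\Pi$ with input $x$. It has a root $y\in[-3,3]$ with children $a\in[0,1]$ and $b\in[-K,K]$, and
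$$D_y=x-a-b,\qquad D_a=y-W(Ka),\qquad D_b=y-\bigl(4W(b)-2\bigr).$$
Suppose that $|x|\le K-1$ and $x\bmod2\in[1/8,7/8]$.

If $y=3$, then (E2) gives $a=1$ and $b=K$. Then $D_y\le-2$, a contradiction. If $y=-3$, then $a=0$ and $b=-K$. Then $D_y\ge1$, again a contradiction. So $y$ is interior and $a+b\approx x$.

Suppose that $\operatorname{dist}(b,\mathbb Z)>E\delta$. Then $b$ is interior, so $y\approx4\omega(b)-2$. If $\omega(b)=1$, then $y\approx2$, which forces $a=1$. If $\omega(b)=0$, then $y\approx-2$, which forces $a=0$. In both cases $(a+b)\bmod2\in(1,2)$, contradicting $a+b\approx x$.

Thus $b\approx m$ for an integer $m$. Since $a\in[0,1]$ and $a\approx x-m$, we have $m=\lfloor x\rfloor$, and $a$ is interior. Therefore $y\approx W(Ka)$, where $Ka\approx Kx-Km$ and $Km$ is even. So on these inputs $\Pi$ satisfies both wave conditions for the argument $Kx$.

*Step 2: covering the line.* Given $|z|\le K^2/2$, define for $i=0,1,2,3$
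$$x_i=\frac zK-\frac i2,\qquad \xi_i=x_i+\frac1{2K},\qquad \mu_i=W(\xi_i-\tfrac14)\,W(\xi_i+\tfrac14).$$
Use Lemma 3 to output $\sum_i\mu_i\,\Pi(x_i)$. All inputs are in the required ranges, since $|x_i|\le K/2+3/2$.

Let $I_i$ be the set of $z$ with $\xi_i\bmod2\in[1/4,3/4]$. These four sets tile the line. The mask $\mu_i$ is $\approx$ the indicator of $I_i$ unless $z\approx$ an endpoint of $I_i$. (At the other jump of either factor, the remaining factor is $\approx0$.) On $I_i$ we have $x_i\bmod2\in[3/16,3/4]$, so Step 1 applies on $I_i$ and near it.

Away from the endpoints, one mask is $\approx1$ and the others are $\approx0$. Since $|\Pi|\le3$ always, the sum satisfies the wave conditions there.

At an endpoint, $z\equiv3/2\pmod2$, because $8$ divides $K$. Near such a point the two relevant copies of $\Pi$ output $\approx0$, and the other two masks are $\approx0$. The sum is $\approx0=\omega(z)$, as required.

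*Size.* Let $\sigma$ bound the description length of $W$, $\log E$ and $\log K$. The construction uses 16 copies of $W$ and a formula of constant size, so it replaces $\sigma$ by $O(\sigma)$. After $O(\log n)$ rounds of $K\mapsto K^2/2$ we have $K\ge2^n$ and $\sigma=\mathrm{poly}(n)$. ∎

### 3.2 Lipschitz functions

Call a function $\varphi$ on $[-2^p,2^p]$ **explicit** if:

- $p$ is polynomial in the instance size;
- $\varphi$ is bounded by $2^p$ and is $2^p$-Lipschitz;
- for each $m$ we can construct, in time polynomial in $m$ and the instance size, Boolean formulas that map the binary digits of $z\in2^{-m}\mathbb Z$ to those of $\varphi(z)$.

Binary addition, multiplication and comparison have logarithmic-depth circuits, and hence polynomial-size formulas. A constant number of compositions preserves polynomial formula size. This will verify the last condition for every function we use.

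**Lemma 5 (functions).** *Given an explicit $\varphi$ and $\varepsilon>0$, we can build a two-action device whose output is within $\varepsilon$ of $\varphi(z)$ for every input $|z|\le2^p-1$. The construction time and the required $\log(1/\delta)$ are polynomial in the instance size and $\log(1/\varepsilon)$.*

*Proof.* Choose $m\ge1$ with $2^{p-m}\le\varepsilon/3$, and substitute $w=2^m(z+2^p)$. Let $F_j$ be the value of $\varphi$ at $w=j$. Put
$$\tau(w)=1-2\operatorname{dist}(w,2\mathbb Z),\qquad e=2\left\lfloor\tfrac{w+1}2\right\rfloor,\qquad o=2\left\lfloor\tfrac w2\right\rfloor+1 .$$
The linear interpolant of the $F_j$ is within $\varepsilon/3$ of $\varphi$, and it equals
$$\frac{1+\tau(w)}2\,F_e+\frac{1-\tau(w)}2\,F_o. \tag{1}$$
We approximate (1) by a formula in fresh waves of sufficiently large range, and then apply Lemma 3.

*The weights.* We have $|\tau(w)|=(1+\tau(2w))/2$. Where $\tau(w)\neq0$, its sign is $2\omega(w+\frac12)-1$. For a parameter $h$, define
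$$\gamma_j=2W(2^jw+\tfrac12)-1,\qquad r_h=0,\qquad r_j=\gamma_j\,\frac{1+r_{j+1}}2\quad(0\le j<h).$$
We always have $\gamma_j|\tau(2^jw)|\approx\tau(2^jw)$, because both sides are $\approx0$ near a jump of the wave. So each step of the recursion halves the error $|r_j-\tau(2^jw)|$, up to a negligible term. Hence $r_0$ is a formula of size $O(h)$ that is within $2^{-h}$ of $\tau(w)$, up to a negligible term.

*The samples.* The $i$-th binary digit of $e/2$ is $1-\omega((w+1)/2^{i+1})$, unless $w$ is an odd integer. Take the Boolean formulas for the digits of $F_e$, written with AND and NOT. Replace AND by multiplication, NOT by $1-(\cdot)$, and each leaf by the corresponding expression in a fresh wave. Sum the results with their two's-complement weights.

The resulting formula is $\approx F_e$ unless $w\approx$ an odd integer. It is always bounded by some $B=2^{\mathrm{poly}}$ independent of $h$, because the arithmetized gates preserve $[0,1]$. Treat $F_o$ in the same way, with the even integers as the exceptional points.

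Whenever a sample is unreliable, its true weight in (1) is $\approx0$. The total error in (1) is therefore $O(B2^{-h})$ plus a negligible term. Choose $h$, and then $\delta$, to make each at most $\varepsilon/3$. ∎

We write $\tilde\varphi(z)$ for the output of this device.

## 4. Lines described by formulas

An instance of the PPAD-complete problem End-of-Line [4, 14] consists of circuits $S,P:\{0,1\}^n\to\{0,1\}^n$ with $P(0)=0\ne S(0)$. A solution is

1. a string $v$ with $P(S(v))\ne v$, or with $S(P(v))\ne v\ne0$.

The complete problem for UEOPL [7] also has a circuit $V$ with nonnegative integer values and $V(0)=0$. It accepts two further kinds of solution:

2. a string $v$ with $S(v)\neq v$, $P(S(v))=v$ and $V(S(v))\le V(v)$;
3. strings $v\ne v'$ with $S(v)\ne v$ and $S(v')\ne v'$, such that $V(v)=V(v')$ or $V(v)<V(v')<V(S(v))$.

A **line system** is a directed graph with the following properties.

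- Its vertices are multiples of 64 in $[64,N-64]$, where $N$ is a power of two.
- In-degrees and out-degrees are at most one, and there are no loops or isolated vertices.
- A source $c_0$ is given.
- Given Boolean *formulas* decide whether a number is the tail of an edge, decide whether it is a head, and compute the other end in each case.

An *end* is a sink, or a source other than $c_0$. The system is *increasing* if every edge $(c,c^+)$ has $c<c^+$. Two distinct edges of an increasing system *overlap* if their open intervals intersect.

**Lemma 6.** *Finding an end of a line system is PPAD-hard. Finding an end or two overlapping edges of an increasing line system is UEOPL-hard.*

*Proof.* We use the standard idea of writing and erasing computation transcripts one bit at a time.

Call $(v,w)$ an *arc* if $S(v)=w$, $P(w)=v$ and $V(v)<V(w)$. For End-of-Line, take $V\equiv0$ and replace the last condition by $v\ne w$.

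If $0$ has no outgoing arc, it is a solution, so assume that it has one. It has no incoming arc. A string with an incoming arc but no outgoing arc is a solution of kind 1 or 2. If $v\neq0$ has an outgoing arc but no incoming arc, then $v$ is a solution of kind 1 or $P(v)$ is a solution of kind 2.

Fix a fan-in-two circuit that computes $S(v)$, $P(v)$, $V(v)$, $V(P(v))$, and two flags saying whether $v$ has an outgoing and an incoming arc. Let $T(v)\in\{0,1\}^L$ list all its wire values in topological order, starting with $v$. Let $T_j(v)$ be $T(v)$ with all but the first $j$ bits set to zero.

Write $[v]=(V(v),0,T(v),0^L)$. Replace each arc $(v,w)$ by the path from $[v]$ to $[w]$ through the tuples
$$\bigl(V(v),j,T(v),T_j(w)\bigr)\quad(1\le j\le L),\qquad \bigl(V(v),j,T_{2L-j}(v),T(w)\bigr)\quad(L<j<2L).$$
Each intermediate tuple determines its arc. Read a tuple as a binary integer $m$, with fixed-width fields in the order shown, and identify it with the vertex $64(m+1)$. Let $c_0=[0]$.

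For fixed $j$, being a tail or a head is a conjunction of gate checks, flag checks and equalities between bits. Each bit of the next or previous tuple depends on at most two bits of the current tuple. A case distinction over the $2L$ values of $j$ gives polynomial-size formulas. Every end has the form $[v]$ and yields a solution as above.

In the UEOPL case the system is increasing. Overlapping edges must come from distinct arcs $(v,w)$ and $(v',w')$, say with $[v]<[v']<[w]$. Then $V(v)\le V(v')\le V(w)$. If $V(v')<V(w)$, then $v,v'$ form a solution of kind 3. Otherwise, either $w$ has no outgoing arc and is a solution, or $w,v'$ form a solution of kind 3. ∎

## 5. Two actions: proof of Theorem 1

Fix an increasing line system. We may assume that $N$ exceeds any given absolute constant. Put $\varepsilon=N^{-2}$. All function devices in this section have accuracy $\varepsilon$, and $\delta$ is so small that all negligible errors are below $\varepsilon$. The constants in $O(\cdot)$ are absolute.

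The root player will choose a position $x$ and consult two *probes*, one for each direction of the line. Her force will be positive if a probe is "on" or if $x$ is very close to a vertex, and negative otherwise. A probe can pass between off and on only very close to a vertex. Conversely, at the boundary of a vertex's neighbourhood one probe is forced to be on, provided that the line continues on that side. So, barring overlaps, the force can vanish only next to an end.

### 5.1 The probe

Let $\beta(r)=\max\bigl(0,\min(1,\,r/\varepsilon,\,(8-r)/\varepsilon)\bigr)$. This function vanishes outside $(0,8)$ and equals 1 on $[\varepsilon,8-\varepsilon]$. With sums over all edges $(c,c^+)$, define
$$g(t)=t+\sum\beta(t-c)\,(c^+-2-t),\qquad f(s)=s+\sum\beta(s-c-8)\,(c^+-2-s).$$
Each of these functions is the identity, except for a spike of height $c^+-2$ just after each tail $c$. At most one term of each sum is nonzero, and it is found by rounding the argument down to a multiple of 64. So $f$ and $g$ are explicit. So is
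$$\psi(y)=\max(-N,\min(y,0)).$$

The probe is a device with input $x$. Its root $y$ has a child $u$, and $u$ has children $s$ and $t$. Each of $y,s,t$ also has one function device attached.

| Player | Domain | Force |
|---|---|---|
| $y$ | $[-7N,7N]$ | $x-u-\tilde\psi(y)$ |
| $u$ | $[-N,3N]$ | $y-s+t$ |
| $s$ | $[-2N,4N]$ | $u-\tilde f(s)$ |
| $t$ | $[-2N,4N]$ | $u-\tilde g(t)$ |

Round each of $s,t,x$ down to a multiple of 64, and take the edges, if any, that have these tails. If two of them overlap, we say that the probe *exposes an overlap*.

**Lemma 7.** *Let the input be within $\varepsilon$ of $x\in[0,N]$. In every $\delta$-equilibrium, the probe exposes an overlap or is in at least one of the following states.*

- ***On:*** *$y\ge4$ and $x\le N-64$.*
- ***Off:*** *$|y|=O(\varepsilon)$, and $x\notin[c+5,c+7]$ for every tail $c$.*
- ***Switching:*** *$y\ge-O(\varepsilon)$, and $x$ is within distance 5 of a vertex.*
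- ***Stray:*** *$y\le O(\varepsilon)$, and $x\bmod64\in[7.5,16.5]$.*

*Proof.* We first show that all four players are interior.

At either endpoint of the domain of $s$ we have $f(s)=s$, so her force points inward and has magnitude at least $N-\varepsilon$. By (E2), $s$ is interior. The same holds for $t$.

If $y=7N$, then $D_u\ge N$, so $u=3N$. Then $D_y<-1$, a contradiction. If $y=-7N$, then $u=-N$ and $D_y>1$, again a contradiction. So $y$ is interior. It follows that $u=x-\psi(y)+O(\varepsilon)\in[-1,2N+1]$ is interior too. Therefore
$$u=f(s)+O(\varepsilon),\quad u=g(t)+O(\varepsilon),\quad y=s-t+O(\varepsilon),\quad x=u+\psi(y)+O(\varepsilon). \tag{2}$$

Say that $t$ *marks* the edge $(c,c^+)$ if $t\in(c,c+8)$, and that $s$ marks it if $s\in(c+8,c+16)$. A variable that marks no edge is *plain*. By (2), for $r\in\{s,t\}$:

- If $r$ is plain, then $u=r+O(\varepsilon)$.
- If $r$ marks $(c,c^+)$, then $r-O(\varepsilon)\le u\le c^+-2+O(\varepsilon)$. Moreover, either $r$ is within $\varepsilon$ of an endpoint of its marking interval, or $u=c^+-2+O(\varepsilon)$. In the latter case we say that $u$ is *at the top*.

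**Case 1: both are plain.** Then $|y|=O(\varepsilon)$ and $x=t+O(\varepsilon)$. Since $t\notin(c,c+8)$ for every tail $c$, the probe is off.

**Case 2: $s$ marks $(c,c^+)$ and $t$ is plain.** Then $t=u+O(\varepsilon)$ lies between $s-O(\varepsilon)$ and $c^+$. So $-N<y\le O(\varepsilon)$, and $\psi(y)=y+O(\varepsilon)$. By (2),
$$x=u+y+O(\varepsilon)=s+O(\varepsilon).$$
The probe is stray.

**Case 3: $t$ marks $(c,c^+)$ and $s$ is plain.** Then $s=u+O(\varepsilon)\ge t-O(\varepsilon)$. So $y\ge-O(\varepsilon)$ and $x=s+O(\varepsilon)\le c^+$. If $y\ge4$, the probe is on.

Otherwise $s<c+13$. So $u$ is not at the top, and there are two possibilities.

- If $t=c+O(\varepsilon)$, then $x=c+y+O(\varepsilon)$. The probe is switching.
- If $t=c+8+O(\varepsilon)$, then $c+8-O(\varepsilon)\le s<c+13$. As $s$ is plain, $s\le c+8$. So $|y|=O(\varepsilon)$ and $x=c+8+O(\varepsilon)$. The probe is stray.

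**Case 4: both mark edges.** The open intervals of both edges contain $u+1$. If the edges differ, an overlap is exposed. So suppose that both are $(c,c^+)$. Then $s>t$, which gives $y\ge-O(\varepsilon)$ and
$$x=u+O(\varepsilon)\in[c+7.5,\;c^+-1].$$
If $y\ge4$, the probe is on. If $u$ is at the top, the probe is switching.

Otherwise $s$ and $t$ are both within $\varepsilon$ of endpoints of their marking intervals. Then $y$ is within $O(\varepsilon)$ of $0$, $8$ or $16$. Since $y<4$, we have $|y|=O(\varepsilon)$. If $x\in[d+5,d+7]$ for some tail $d$, then $c<d<c^+$ and an overlap is exposed. If not, the probe is off. ∎

### 5.2 The game

The *mirror system* has an edge $(N-c^+,N-c)$ for each edge $(c,c^+)$. It is increasing, and its overlaps correspond to those of the original system.

We use one probe for the original system, with input $x$ and output $y$. We use a second probe for the mirror system, with input $N-x$ and output $y'$. For the second probe:

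- being off implies that $x\notin[c-7,c-5]$ for every *head* $c$;
- being stray implies that $x\bmod64\in[47.5,56.5]$.

Let $\rho(x)$ be the distance from $x$ to the nearest vertex, and put
$$G(x)=2\max\bigl(0,\min(2,\,7-\rho(x))\bigr).$$
Thus $G=4$ when $\rho\le5$, and $G=0$ when $\rho\ge7$. The function $G$ is explicit, since only the multiple of 64 nearest to $x$ matters.

Let $k$ be the 64-periodic function that linearly interpolates
$$k(0)=k(32)=1,\qquad k(40)=k(60)=8N,\qquad k(64)=1.$$
Define
$$\Phi=k(x)\,y+k(-x)\,y'+G(x)-2.$$

The root of the game is a player $x$ with domain $[c_0,N]$. Attach to her the device for $\Phi$ given by Lemmas 3 and 5, and let her force be its output. Then
$$D_x=\Phi+O(N\varepsilon)=\Phi+O(1/N).$$
This is a two-action game of polynomial size on a tree of maximum degree three.

### 5.3 Decoding an equilibrium

Take a $\delta$-equilibrium. If a probe exposes an overlap, we are done. Otherwise fix for each probe a state given by Lemma 7. There are four cases.

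**(i) Some probe is on.** If the other probe is not stray, its output is at least $-O(\varepsilon)$, so $\Phi\ge2-O(1/N)$. If the other probe is stray, its coefficient in $\Phi$ is 1, while the probe that is on has coefficient $8N$. Then $\Phi\ge32N-7N-2$. In both cases $D_x>1$.

**(ii) No probe is on and $\rho(x)\le5$.** Neither probe is stray, so $y,y'\ge-O(\varepsilon)$. As $G(x)=4$, we get $D_x>1$.

**(iii) No probe is on and $\rho(x)\ge7$.** Neither probe is switching, so $y,y'\le O(\varepsilon)$. As $G(x)=0$, we get $D_x<-1$.

**(iv) No probe is on and $5<\rho(x)<7$.** Neither probe is stray or switching, so both are off. Let $c$ be the vertex nearest to $x$. If $x>c$, the first probe shows that $c$ is not a tail, so $c$ is a sink. If $x<c$, the second probe shows that $c$ is not a head, so $c$ is a source. In that case $c\neq c_0$, because $c>x\ge c_0$.

In cases (i) and (ii), (E2) forces $x=N$. But no probe is on at $x=N$: for the first probe this is part of the definition, and for the second it follows from Cases 3 and 4 of Lemma 7, where the input is at least 63. Also $\rho(N)\ge64$. So these two cases are impossible.

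In case (iii), (E2) forces $x=c_0$. This is impossible because $\rho(c_0)=0$.

Hence case (iv) holds, and rounding $x$ to the nearest multiple of 64 gives an end. By Lemma 6, this proves Theorem 1. ∎

## 6. A third action: proof of Theorem 2

Take a line system, not necessarily increasing. Add a vertex $0$ and an edge $(0,c_0)$. We construct a planar vector field that is small only near ends.

As in [3], edges are drawn as axis-parallel paths. We *multiply* a complex field for the horizontal segments by a complex field for the vertical segments. This removes the need for crossing gadgets, and it makes the field a short sum of products of univariate functions.

### 6.1 The field

Write $z=s+it$. An edge $(c,d)$ is drawn through the three *special points*
$$A=c+ic,\qquad B=d+ic,\qquad C=d+id.$$
Let $\chi(r)=\max(0,\min(1,2-|r|))$. For each edge, define
$$H(z)=\chi(t-c)\,\overline{(z-A)}\,(z-B)+1-\chi(t-c)\qquad\text{when }|t-c|\le2,$$
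$$J(z)=\chi(s-d)\,\overline{(z-B)}\,(z-C)+1-\chi(s-d)\qquad\text{when }|s-d|\le2.$$
Put $H=1$ outside these horizontal strips and $J=1$ outside these vertical strips. Parallel strips are disjoint, so both functions are well defined and continuous.

Let $\Delta$ be the triangle with vertices $128N(-1-i)$, $128N(3-i)$ and $128N(-1+3i)$. It contains the disc $|z|\le128N$. Put $M=2^{18}N^2$ and $\eta=1/(4M^2)$, and define
$$F(z)=\eta(1+i)-z\,H(z)\,J(z).$$

**Lemma 8.** *If $z\in\Delta$ and $|F(z)|\le\eta/2$, then $|z-(c+ic)|\le1$ for some end $c$ of the original system.*

*Proof.* First suppose that $z$ is at distance more than 1 from every special point. These include $0$, so $|z|>1$. We claim that $|H(z)|\ge1/M$.

Outside the strips, $H=1$. In the strip of an edge $(c,d)$, put $w=\overline{(z-A)}(z-B)$. If $|t-c|\le1$, then $|H|=|w|\ge1$. Otherwise $H$ lies on the segment from $1$ to $w$, and $|\operatorname{Im}w|=|t-c|\,|d-c|\ge1$. The line through $1$ and $w$ is at distance $|\operatorname{Im}w|/|w-1|\ge1/M$ from the origin. This proves the claim.

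The same argument gives $|J(z)|\ge1/M$. Hence $|F(z)|\ge M^{-2}-\sqrt2\,\eta>\eta$.

Next suppose that $|z-Q|\le1$, where $Q$ is a special point at which two segments meet. That is, $Q$ is the corner $B$ of an edge, or the diagonal point of a vertex with both an incoming and an outgoing edge. Let $Q'$ and $Q''$ be the previous and next special points on the drawing. Then
$$-zHJ=|z-Q|^2\,U(z),\qquad U(z)=-z\,\overline{(z-Q')}\,(z-Q'').$$
One of $Q-Q'$ and $Q-Q''$ is real and the other is imaginary. So $U(Q)$ is a nonzero real multiple of $iQ$. Since $Q$ is in the closed first quadrant, $U(Q)$ makes an angle of at least $45^\circ$ with $-(1+i)$.

Each of the three factors of $U$ has modulus at least 64 at $Q$, so its argument changes by less than $1^\circ$ between $Q$ and $z$. Thus $U(z)$ makes an angle of at least $42^\circ$ with $-(1+i)$. It follows that
$$|F(z)|\ge\sqrt2\,\eta\sin42^\circ>\eta/2.$$

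Finally, if $|z|\le1$, then $J=1$ and $-zHJ=|z|^2(c_0-z)$. This has nonnegative real part, so $|F(z)|\ge\eta$.

The only remaining special points are the diagonal points of ends. ∎

### 6.2 The game

The function $zH(z)$ is a polynomial of degree at most 3 in $s$, with coefficients $h_j(t)$. The function $J(z)$ is a polynomial of degree at most 2 in $t$, with coefficients $v_l(s)$. Therefore
$$zHJ=\sum_{j=0}^3\sum_{l=0}^2\bigl(h_j(t)\,t^l\bigr)\bigl(v_l(s)\,s^j\bigr).$$
The real and imaginary parts of these 24 factors are 48 explicit univariate functions. Build a device for each by Lemma 5. Choose their accuracy so that substituting their outputs changes $F$ by at most $\eta/8$ on $\Delta$. Polynomially many bits of accuracy suffice.

The root of the game is a three-action player $z$ with domain $\Delta$.

- For part (b), attach all 48 devices to her, each with input $s$ or $t$. Her force is the expression for $F$, which is affine in each output separately.
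- For part (a), first join the devices using the complex case of Lemma 3, and let her force be the resulting output. This adds a constant number of three-action players and gives maximum degree three.

In both cases $|D_z-F(z)|\le\eta/4$ in every $\delta$-equilibrium, for small enough $\delta<\eta/4$.

Suppose that $|z|\ge100N$. For every special point $Q$, the argument of $z-Q$ is within $1^\circ$ of that of $z$. So $H$ and $J$ have arguments in $(-2^\circ,2^\circ)$ and real parts at least $\cos2^\circ$. Hence $\operatorname{Re}(HJ)\ge1/2$, and
$$\langle-z,D_z\rangle\ge|z|^2/2-2\eta|z|>\delta.$$
This contradicts (E1) with $q=0$.

So $|z|<100N$, and the unit disc around $z$ lies in $\Delta$. Now (E1) gives $|D_z|\le\delta$, so $|F(z)|\le\eta/2$. By Lemma 8, rounding $s$ to the nearest multiple of 64 gives an end. With Lemma 6 and membership in PPAD, this proves Theorem 2. ∎

## 7. Constrained equilibria and open questions

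Lemma 5 also shows that the NP-hardness of a single constraint on an action [9, Theorem 3.2] does not need cycles in the graph.

**Corollary 9.** *For two-action games on trees of maximum degree three, it is NP-hard to decide whether some exact Nash equilibrium gives positive probability to a specified action.*

*Proof.* Encode the satisfying assignments of an $n$-variable CNF formula as a set $Z\subseteq\{1,\dots,2^n\}$. Define the explicit function
$$\varphi(x)=-1+2\max\bigl(0,\,1-4\operatorname{dist}(x,Z)\bigr),$$
with $\varphi\equiv-1$ if $Z$ is empty. Give the root the domain $[0,2^n+1]$ and the force $\tilde\varphi(x)$, with accuracy $1/2$. The specified action is her right endpoint.

If $Z$ is empty, then $x=0$ in every equilibrium.

If $a\in Z$, restrict her domain to $[a,2^n+1]$. The restricted game has an equilibrium by Nash's theorem. Her force points inward at both endpoints, so she is interior and her force is zero. The same values form an equilibrium of the original game, with $x>0$. ∎

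Two questions remain open. Is the two-action problem on trees PPAD-complete, or does it lie in a smaller class? Is it still hard for polymatrix games, where the multiplication used in Lemma 3 is unavailable?
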